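\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Baire}{\om^\om}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mul}{\leadsto}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Louveau's theorem beyond dimension zero]{Louveau's theorem for Borel functions\\ beyond dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

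\begin{abstract}
Kihara and Sasaki proved effective extension and domination theorems for the classes $\bS_t$ of Borel functions on the Baire space, and asked whether these hold on every computable Polish space.
We show that each theorem holds on a space exactly when its hyperarithmetical clopen sets form a basis, and that the optimal bound on general spaces is $\Delta^1_2$.
For a Wadge class of Borel $k$-partitions with a hyperarithmetical description, we show that the domination theorem holds on all computable Polish spaces exactly when the class is described by a linear term.
For the extension theorem, the corresponding property of finite terms is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Louveau's separation theorem \cite{Lou80} says that if two $\Sigma^1_1$ sets can be separated by a $\bS^0_\xi$ set, where $\xi$ is computable, then the separating set can be given a hyperarithmetical code.
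It holds in every computable Polish space.
Louveau \cite{Lou83} extended it to the Borel Wadge classes of the Baire space, and other proofs of this extension appear in \cite{LSR,DGHT}.

Kihara and Montalb\'an \cite{KM} described the Wadge classes of Borel functions into a better-quasi-order by terms $t$.
Selivanov \cite{Sel} and Kihara and Sasaki \cite{KS} defined the corresponding classes $\bS_t(X)$ on arbitrary spaces $X$, the latter by means of flowcharts.
Kihara and Sasaki proved that, for a hyperarithmetical term $t$, every hyperarithmetical function in $\bS_t(X)$ has a hyperarithmetical flowchart.
On the Baire space they obtained two stronger results, the effective extension and domination theorems, which are the analogues of the separation theorem.
On other spaces their argument produces only a multi-valued function, and they asked whether the two theorems hold on every computable Polish space \cite[Question 1]{KS}.

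In this article we determine the range of these theorems.
First we fix the space.
Each theorem holds on $X$ for all terms if and only if the clopen $\Delta^1_1$ sets form a basis of $X$ (Theorem \ref{thm:spaces}).
So the answer to the question is negative for every space of positive dimension.
A $\Delta^1_2$ flowchart always exists, and this bound cannot be improved even on the square (Theorem \ref{thm:bound}).

Next we fix the term.
We prove both theorems on all computable Polish spaces for the terms that we call linear, and we show that this is best possible for domination.
For the terms that describe Wadge classes of $k$-partitions, the domination theorem holds on all spaces if and only if the term is equivalent to a linear one (Theorem \ref{thm:terms}).
For $k=2$ this identifies the Borel Wadge classes, in the sense of \cite{Sel,KS}, for which Louveau's separation theorem holds in all computable Polish spaces.
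For terms with infinitely many constants we obtain a purely topological criterion, but only on a cone of oracles.
The extension theorem admits no decidable criterion: for a term built from a finite simplicial complex, it holds on all spaces if and only if the complex is contractible (Theorem \ref{thm:complex}).

Our starting point is the multi-valued theorem of \cite{KS}, together with Selivanov's use of the Vaught transform.
The necessity of linearity rests on a fixed point argument in the tradition of the Knaster--Kuratowski--Mazurkiewicz lemma and of Browder's theorem \cite{Bro}.
We also borrow from classical dimension theory the idea of diagonalizing along a Cantor set of fibers.
The closest earlier work on the negative side that we know is that of Debs and Saint Raymond \cite{DSR} on the descriptive complexity of connectedness; the spaces in Lemma \ref{lem:Z} are of the kind used to prove such lower bounds.

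\subsection{Preliminaries}
We use standard effective descriptive set theory \cite{Mos,Sac}, Borel determinacy, and the separation and countable sum theorems for zero-dimensional separable metrizable spaces \cite[Chapter 1]{Eng}.
The empty space counts as zero-dimensional.
A space is {\em connected between} two points if no clopen set contains exactly one of them.
Functions are identified with their graphs, and $C_x$ is the section of a set $C$ at $x$.
For strings, $\preceq$ is the initial segment relation, and $\sigma n$ is $\sigma$ followed by $n$.
A superscript $\zeta$ indicates that everything, including the presentation of the space, is relativized to the oracle $\zeta$.

The class $\Pi^1_1$ is closed under the quantifier $\exists c\in\Delta^1_1$, and a $\Pi^1_1$ subset of $X\times\om$ with nonempty sections contains a $\Delta^1_1$ function.
Consequently, if each step of a recursion of length $\om$ asks for a $\Delta^1_1$ real with a $\Pi^1_1$ property, and such a real always exists, then the whole sequence can be taken to be $\Delta^1_1$.
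We refer to these principles as {\em $\Delta^1_1$-choice}.
Since ill-foundedness is not $\Pi^1_1$, a $\Pi^1_1$ property that holds for all ill-founded computable trees holds for some well-founded computable tree.
We call this {\em overspill}.
Finally, every open $\Delta^1_1$ set has a $\Delta^1_1$ code, and so has the form $\{h>0\}$ for a continuous $\Delta^1_1$ function $h$ into $[0,1]$.

\section{Terms and flowcharts}

\subsection{Syntax and semantics}
{\em Terms} are built from constants by the operations $s\mul u$, $\bigsqcup_{n}s_n$ (the {\em join}), and $\phi_\alpha(s)$ for $\alpha<\om_1$.
Finite joins are obtained by repetition.
A term contains only countably many constants, and we take them to be natural numbers.
An {\em atom} is a constant or a term $\phi_\alpha(s)$.
A term is {\em normal and well-formed} if every occurrence of $\mul$ has an atom on its left and a join on its right, and no $\phi_\alpha$ is applied to a join.
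These are the terms used in \cite{KM} to describe Wadge classes.

The {\em rank} of a node of the syntax tree of $t$ is $1+\om^{\alpha_0}+\dots+\om^{\alpha_k}$, where $\phi_{\alpha_0},\dots,\phi_{\alpha_k}$ are the symbols passed on the way to it from the root.
A {\em flowchart} on $t$ over a Polish space $X$ attaches a set $S\subseteq X$ to each node $s\mul u$, and a sequence $(S_n)$ to each node $\bigsqcup_ns_n$.
At a node of rank $\xi$ these sets must be $\bS^0_\xi$.
A point $x$ starts at the root.
From $s\mul u$ it moves to $u$ if $x\in S$, and to $s$ otherwise.
From $\bigsqcup_ns_n$ it moves to every $s_n$ with $x\in S_n$, and from $\phi_\alpha(s)$ it moves to $s$.
The constants that it reaches are the {\em values} at $x$.
The flowchart is {\em total at $x$} if $x$ can leave every join that it reaches; this is the covering condition of \cite[Section 3.2]{KS}.
Flowcharts are coded by reals through universal sets.
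In particular, there is a {\em universal flowchart} on $t$ over $\Baire\times\Baire$ whose sections are all the flowcharts on $t$ over $\Baire$.

\begin{definition}
A set $C\subseteq X\times\om$ is {\em $t$-solvable on} $A\subseteq X$ if there is a flowchart on $t$ which, at each $x\in A$, is total and has all its values in $C_x$.
The class $\bS_t(A)$ consists of the functions $A\to\om$ that are $t$-solvable on $A$.
\end{definition}

Solvability is preserved by passing to subsets of $A$ and by continuous preimages.
For inductive proofs we say {\em $(t,\xi)$-solvable} when the initial $1$ in the definition of rank is replaced by $\xi$.
The following is the case of the cited lemma in which $f$ is the identity and $\lhd$ is $C$.

\begin{fact}[Kihara--Sasaki {\cite[Lemma 5.15]{KS}}]\label{fact:KS}
Let $X$ be a computable Polish space and $t$ a hyperarithmetical term.
If a $\Pi^1_1$ set $C\subseteq X\times\om$ is $t$-solvable on a $\Delta^1_1$ set $A$, then this is witnessed by a flowchart with a $\Delta^1_1$ code.
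\end{fact}

In particular, a $\Delta^1_1$ function in $\bS_t(A)$ has a $\Delta^1_1$ flowchart, and membership in $\bS_t(A)$ is a $\Pi^1_1$ property of $\Delta^1_1$ functions.

\subsection{Technical lemmata}

\begin{lemma}[Locality]\label{lem:local}
Suppose that $A$ is covered by countably many $\bS^0_\xi$ sets $V_i$, and that $C$ is $(t,\xi)$-solvable on each $A\cap V_i$.
Then $C$ is $(t,\xi)$-solvable on $A$.
In particular, $t$-solvability is local for open covers, and for countable $F_\sigma$ covers if $t$ is an atom.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $\xi$ at once.
Constants and $\phi_\alpha$ are immediate.
If $t=s\mul u$ and the $i$-th flowchart has $S^i$ at its root, use $S=\bigcup_i(S^i\cap V_i)$.
The induction hypothesis applies to $A\cap S$ with the cover $(S^i\cap V_i)_i$, and to $A\setminus S$ with the cover $(V_i)_i$.
For a join, use $S_n=\bigcup_i(S^i_n\cap V_i)$ in the same way.
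\end{proof}

\begin{lemma}[cf.~{\cite[Section 3.2]{KS}}]\label{lem:reduce}
Suppose that $t$ is an atom, or that the clopen $\Delta^1_1$ sets form a basis of $X$.
For every $\Delta^1_1$ flowchart on $t$ over $X$ there is another which, wherever the first is total, is total and takes exactly one of the values of the first and no other value.
\end{lemma}

\begin{proof}
It suffices to replace the sequence $(S_n)$ at each join by pairwise disjoint subsets of the same class with the same union.
At ranks above $1$ this is the effective reduction property.
At rank $1$, use $\Delta^1_1$-choice to assign to each $x\in\bigcup_nS_n$ a number $n$ and an index of a clopen $\Delta^1_1$ set $B$ with $x\in B\subseteq S_n$.
The pairs so used form a $\Sigma^1_1$ subset of the $\Pi^1_1$ set of pairs with $B$ clopen and $B\subseteq S_n$.
Enumerate a $\Delta^1_1$ set of pairs between the two, and make its clopen sets disjoint.
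\end{proof}

Let $\delta\colon\Baire\to X$ be a continuous open surjection.
For $O\subseteq\Baire$, let $O^*$ be the set of $x$ such that $O$ is nonmeager in the fiber $\delta^{-1}\{x\}$.
This Vaught transform preserves each class $\bS^0_\xi$ \cite{SR,deB}.
If $X$ is a computable Polish space, then $\delta$ can be taken to be computable and the transform is effective; see \cite[Sections 4.3 and 5.3]{KS}.
For $C\subseteq\Baire\times\om$, we define $C^*$ by applying the transform for each value separately.

\begin{lemma}[cf.~Selivanov \cite{Sel}]\label{lem:Vaught}
If $C$ is $t$-solvable on $\delta^{-1}[B]$, then $C^*$ is $t$-solvable on $B$.
\end{lemma}

\begin{proof}
We prove the following by induction on $t$.
Suppose that $O$ is $\bS^0_\xi$, that $B\subseteq O^*$, and that $O\setminus A$ is meager in each fiber over $B$.
If $C$ is $(t,\xi)$-solvable on $A$, then $C^*$ is $(t,\xi)$-solvable on $B$.

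The case of $\phi_\alpha$ is immediate, and so is that of a constant, since $A$ is nonmeager in each fiber over $B$.
For $s\mul u$ with the set $S$, attach $(O\cap S)^*$.
Apply the induction hypothesis to $(O\cap S,A\cap S)$ on $B\cap(O\cap S)^*$, and to $(O,A\setminus S)$ on the rest of $B$.
For a join with the sets $S_n$, attach the sets $(O\cap S_n)^*$.
They cover $B$, and the induction hypothesis applies to $(O\cap S_n,A\cap S_n)$.
\end{proof}

Write $s\leq t$ if $\bS_s(\Baire)\subseteq\bS_t(\Baire)$.
We call $s$ and $t$ {\em equivalent}, and write $s\equiv t$, if $s\leq t\leq s$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item If $s\leq t$ and $C$ is $s$-solvable on a Borel subset $A$ of a Polish space, then $C$ is $t$-solvable on $A$.
\item The relation $\leq$ is $\Pi^1_1$ in the codes of terms.
\item The terms with constants in a fixed finite set are well-quasi-ordered by $\leq$.
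\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:Vaught} and the relativization of Lemma \ref{lem:reduce}, we may assume that $A\subseteq\Baire$ and that $C$ is a function $g\in\bS_s(A)$.
Restrict the universal flowchart on $t$ to the diagonal.
On the Borel set $D$ where it is total and single-valued, it defines a function $d\in\bS_t(D)$.
Every member of $\bS_t(\Baire)$ agrees with $d$ at some point of $D$, namely at its own code.

Consider the game in which I plays $x$, II plays $y$, and II wins if $x\notin A$, or if $y\in D$ and $d(y)=g(x)$.
A winning strategy for I gives a continuous map $\theta\colon\Baire\to A$ such that $g\circ\theta$ differs from $d$ everywhere on $D$.
This is impossible, since $g\circ\theta\in\bS_s(\Baire)\subseteq\bS_t(\Baire)$.
So II has a winning strategy, and it shows that $g\in\bS_t(A)$.

(2) By (1) and Fact \ref{fact:KS}, $s\leq t$ holds if and only if, for every code $c$ of a flowchart on $s$ over $\Baire$, there is a $\Delta^1_1(c,s,t)$ flowchart on $t$ which, wherever the first is total, is total and takes only values of the first.

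(3) The Borel functions from $\Baire$ to a finite set are better-quasi-ordered by Wadge reducibility \cite[Theorem 3.2]{EMS}.
Hence the downward closed sets of such functions are well-quasi-ordered by inclusion.
\end{proof}

It follows from Lemmas \ref{lem:local} and \ref{lem:order} that joins are suprema, that $\mul$ is monotone in both arguments and lies above both, and that, for every atom $a$,
\begin{equation}\label{eq:laws}
\begin{gathered}
\Big(\bigsqcup_ns_n\Big)\mul u\equiv\bigsqcup_n(s_n\mul u),\\
(s\mul s')\mul u\equiv s\mul(s'\mul u),\qquad a\mul a\equiv a.
\end{gathered}
\end{equation}

\subsection{Forests}\label{sec:forests}
A {\em forest} $F$ is the set of nonempty strings of a well-founded tree on $\om$ in which every node that is not a leaf, including the empty string, has all its immediate successors.
Its {\em roots} are the strings of length $1$.
Given atoms $(a_\tau)_{\tau\in F}$, put $t_\tau=a_\tau$ if $\tau$ is a leaf, and $t_\tau=a_\tau\mul\bigsqcup_nt_{\tau n}$ otherwise.
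By \eqref{eq:laws}, $a_\tau\mul t_\tau\equiv t_\tau$.

Every term $t$ is equivalent to $\bigsqcup_nt_{\langle n\rangle}$ for some forest labeled by atoms that are subterms of $t$.
Indeed, for a join we take the disjoint union of the forests, and for $s\mul u$ we put a copy of the forest of $u$ above each leaf of the forest of $s$ and use \eqref{eq:laws}.
We fix such a forest for $t$; it is hyperarithmetical if $t$ is.

A {\em system} is a family $(V_\tau)_{\tau\in F}$ of open sets with $V_{\tau n}\subseteq V_\tau$.
Its {\em strata} are the sets $V_\tau^\circ=V_\tau\setminus\bigcup_nV_{\tau n}$.
By well-foundedness, each point of $V_\tau$ lies in $V^\circ_\rho$ for some $\rho\succeq\tau$.

\begin{obs}\label{obs:system}
A set $C$ is $t$-solvable on a Borel set $A$ if and only if there is a system covering $A$ such that $C$ is $a_\tau$-solvable on $A\cap V_\tau^\circ$ for all $\tau$.
Under the hypotheses of Fact \ref{fact:KS}, the system can be taken to be $\Delta^1_1$.
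The same holds for each $t_\rho$ and the nodes above $\rho$.
\end{obs}

\begin{proof}
Given a flowchart on $\bigsqcup_nt_{\langle n\rangle}$, let $V_\tau$ be the set of points that reach $t_\tau$.
Given a system, attach $\bigcup_nV_{\tau n}$ and $(V_{\tau n})_n$ to the two operations in the definition of $t_\tau$.
\end{proof}

Any open sets $U_n$ can be shrunk, effectively, to open sets that have the same union and are locally finite in that union.
To do so, write $U_n=\{h_n>0\}$ with $0\leq h_n\leq2^{-n}$, and take $\{2h_n>\sup_mh_m\}$.
Applying this from the roots upward, we can shrink any system to one with the same union and smaller strata which, by K\"onig's lemma, is point-finite.
The {\em cells} of a point-finite system are the sets on which the finite set $\{\tau:x\in V_\tau\}$ has a given value.
They form a countable partition into $F_\sigma$ sets, and each stratum is a union of cells.

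\section{Single-valued selections}

\subsection{Linear terms}
A term $t$ has the {\em selection property} if every set that is $t$-solvable on a Polish space $X$ contains a function in $\bS_t(X)$.
We also need an effective version with two terms.
For hyperarithmetical $s$ and $u$, write $s\Rightarrow u$ if every $\Pi^1_1$ set that is $s$-solvable on a $\Delta^1_1$ subset $A$ of a computable Polish space contains a $\Delta^1_1$ function in $\bS_u(A)$.
Both notions respect equivalence, by Lemma \ref{lem:order}.
If $t\Rightarrow^\zeta t$ for all $\zeta$ in a Turing cone, then $t$ has the selection property.

\begin{definition}
The {\em linear} terms are generated as follows.
Every atom is linear.
If $s$ and $u$ are linear, so is $s\mul u$.
If $s_0\leq s_1\leq\cdots$ are linear, so is $\bigsqcup_ns_n$.
\end{definition}

For example, the difference classes $D_\eta(\bS^0_\xi)$ are described by linear terms.
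There is no restriction on the joins inside an atom.

\begin{lemma}\label{lem:ladder}
If $(s_n)$ is a hyperarithmetical sequence of terms and $s_n\Rightarrow s_{n+1}$ for all $n$, then $\bigsqcup_ns_n\Rightarrow\bigsqcup_ns_n$.
\end{lemma}

\begin{proof}
Let $C$ and $A$ be given.
By Fact \ref{fact:KS} there is a $\Delta^1_1$ sequence of open sets $U_n$ covering $A$ such that $C$ is $s_n$-solvable on $A\cap U_n$.
We may assume that it is locally finite in its union.
Put $A_n=A\cap\bigcup_{m<n}U_m$.
We construct $\Delta^1_1$ functions $g_n\in\bS_{s_n}(A_n)$ contained in $C$, starting with $g_0=\emptyset$.
By locality, the $\Pi^1_1$ set $g_n\cup(C\cap(U_n\times\om))$ is $s_n$-solvable on $A_{n+1}$.
So it contains a suitable $g_{n+1}$.
By $\Delta^1_1$-choice, we may take the sequence $(g_n)$ to be $\Delta^1_1$.

Each point of $A$ has an open neighborhood $W$ that misses $U_m$ for all $m$ from some $n$ on.
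Then $A\cap W\subseteq A_n$, and $g_m=g_n$ on $A\cap W$ for all $m\geq n$.
Hence $\lim_ng_n$ is a $\Delta^1_1$ function contained in $C$, and it lies in the required class by locality.
\end{proof}

\begin{prop}\label{prop:linear}
If $t$ is a linear term that is hyperarithmetical in $\zeta$, then $t\Rightarrow^\zeta t$.
\end{prop}

\begin{proof}
We omit $\zeta$ and use induction.
Atoms are covered by Fact \ref{fact:KS} and Lemma \ref{lem:reduce}.
For $s\mul u$, let $S$ be the set at the root of a $\Delta^1_1$ flowchart given by Fact \ref{fact:KS}, and apply the induction hypothesis on $A\cap S$ and on $A\setminus S$.
For an increasing join we have $s_n\Rightarrow s_n\leq s_{n+1}$, so Lemma \ref{lem:ladder} applies.
\end{proof}

\subsection{Resolutions}\label{sec:res}
We now work toward a converse.
Fix a term $t$ with its forest $F$, and two roots $r_0,r_1$, possibly equal.
Let $G_0,G_1$ be disjoint copies of the trees of nodes above $r_0,r_1$, and put $G=G_0\cup G_1$.
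Give $G$ the topology generated by the sets $[\sigma]=\{\rho\in G:\rho\succeq\sigma\}$ and their complements.
If $\sigma$ is not a leaf, then by induction $[\sigma]$ is the one-point compactification of the disjoint union of the sets $[\sigma n]$.
So $G$ is compact and metrizable.

Let $Y$ be the Hilbert cube, with a coordinate $y_\sigma$ set aside for each $\sigma\in G$.
For $\sigma\in G_i$ put
\[U_\sigma=\{y\in Y:y_\rho>0\text{ whenever }r_i\prec\rho\preceq\sigma\},\qquad U^\circ_\sigma=U_\sigma\setminus\bigcup_nU_{\sigma n}.\]
Given a space $Z$ with two distinct points $z_0,z_1$, define
\[\ell(y,z)=\bigcup_{i<2}\{\sigma\in G_i:y\in U^\circ_\sigma\text{ and }z\neq z_{1-i}\}.\]

\begin{definition}
A {\em resolution} of $(r_0,r_1)$ consists of a Polish space $Z$ that is connected between two distinct points $z_0,z_1$, a system $(V_\tau)_{\tau\in F}$ covering $Y\times Z$, and a map $\kappa\colon Y\times Z\to G$ such that
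\[\kappa(x)\in\ell(x),\qquad\text{and}\qquad a_{\kappa(x)}\leq a_\tau\text{ whenever }x\in V^\circ_\tau.\]
The term $t$ is {\em resolvable} if every pair of roots has a resolution.
\end{definition}

We use the Kakutani--Fan--Glicksberg theorem \cite{Gli}: on a nonempty compact convex subset of a Hausdorff locally convex space, every multi-valued self-map with closed graph and nonempty convex values has a fixed point.

\begin{lemma}\label{lem:KKM}
Let $Z$ be a Polish space that is connected between $z_0$ and $z_1$, and let $\Lambda\subseteq(Y\times Z)\times G$ be closed, with nonempty sections.
Then $\ell(x)\subseteq\Lambda_x$ for some $x$.
\end{lemma}

\begin{proof}
Write $\Prob(H)$ for the space of probability measures on a compact set $H$, and put $M=\Prob(G_0)\times\Prob(G_1)$.
For $\mu=(\mu_0,\mu_1)\in M$, let $y(\mu)_\sigma=\mu_i([\sigma])$ for $\sigma\in G_i$, with all other coordinates $0$.
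This map is continuous, and $y(\mu)\in U_\sigma^\circ$ implies $\mu_i(\{\sigma\})>0$.
Put $\Lambda(\mu,z)=\Lambda_{(y(\mu),z)}$.
It suffices to find $\mu$ and $z$ such that either both $\mu_0$ and $\mu_1$ are concentrated on $\Lambda(\mu,z)$, or $z=z_i$ and $\mu_i$ is concentrated on $\Lambda(\mu,z)$.
Suppose that there are none.

Each point in the support of a limit of measures is a limit of points in their supports.
So, by compactness of $M$ and closedness of $\Lambda$, each point of $Z$ has an open neighborhood $N$ with this property: for $\mu\in M$ and $z,z'\in N$, the measures $\mu_0,\mu_1$ are never both concentrated on $\Lambda(\mu,z)\cup\Lambda(\mu,z')$.
The points that can be reached from $z_0$ by finitely many steps, each inside one such neighborhood, form a clopen set.
Hence there is a chain $z_0=z^0,z^1,\dots,z^k=z_1$ of such steps.
For $m=(\mu,\lambda)\in M\times[0,1]$ put
\[\Lambda'(m)=\bigcup\{\Lambda(\mu,z^j):0\leq j\leq k,\ j\leq(k+1)\lambda\leq j+1\}.\]
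This map has closed graph, and $\mu_0,\mu_1$ are never both concentrated on $\Lambda'(m)$.

The compact sets $D_i=\{m:\Lambda'(m)\cap G_i\neq\emptyset\}$ cover $M\times[0,1]$.
Fix a metric, and let $\Lambda^i(m)$ be the union of the sets $\Lambda'(m')\cap G_i$ over the points $m'\in D_i$ nearest to $m$.
If $D_i$ is empty, let $\Lambda^i(m)=G_i$.
The map
\[m\longmapsto\Prob(\Lambda^0(m))\times\Prob(\Lambda^1(m))\times\operatorname{conv}\{i:m\in D_i\}\]
has closed graph and nonempty convex values, so it has a fixed point $m=(\mu,\lambda)$.
If $0<\lambda<1$, then $m\in D_0\cap D_1$, and both measures are concentrated on $\Lambda'(m)$.
If $\lambda=i\in\{0,1\}$, then $m\in D_i$, and $\mu_i$ is concentrated on $\Lambda'(m)=\Lambda(\mu,z_i)$.
Both cases have been excluded.
\end{proof}

For a finite set $S\subseteq G$ and $\sigma\in S$, put
\[S(\sigma,n)=(S\setminus\{\sigma\})\cup\{\sigma m\in G:m\leq n\}.\]
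The passage from $S$ to $S(\sigma,n)$ is well-founded, since it replaces a node by finitely many nodes of smaller ordinal height.

\begin{lemma}\label{lem:bound}
Suppose that $(r_0,r_1)$ has a resolution.
Let ``$\tau$ bounds $S$'' be a relation between nodes $\tau\in F$ and finite sets $S\subseteq G$ such that:
\begin{enumerate}
\item[(a)] every node bounds $\emptyset$;
\item[(b)] if some $\rho\succeq\tau$ bounds $S$, then $\tau$ bounds $S$;
\item[(c)] if $\sigma\in S$, $a_\sigma\leq a_\tau$, and $\tau$ bounds $S(\sigma,n)$ for all $n$, then $\tau$ bounds $S$.
\end{enumerate}
Then some root bounds $\{r_0,r_1\}$.
\end{lemma}

\begin{proof}
Put $G_S=\bigcup_{\sigma\in S}[\sigma]$.
Call an open set $W\subseteq Y\times Z$ {\em $S$-free} if there is a relatively closed set $\Lambda\subseteq W\times G_S$ with $\Lambda_x\neq\emptyset$ and $\kappa(x)\notin\Lambda_x$ for all $x\in W$.
Open subsets of $S$-free sets are $S$-free.
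So are unions of $S$-free sets: take a locally finite, relatively closed refinement of the cover, and combine the restrictions of the witnesses.

Let $W_S$ be the union of the sets $V_\tau$ such that $\tau$ does not bound $S$.
We show by induction that $W_S$ is $S$-free.
By (a), $W_\emptyset$ is empty.
Let $S\neq\emptyset$, and let $W'$ be the largest $S$-free subset of $W_S$.
We claim that $W'$ contains every $x\in W_S$ with $\kappa(x)\in G_S$.

Suppose first that $\kappa(x)=\sigma\in S$.
By (b), $x\in V_\tau^\circ$ for some $\tau$ that does not bound $S$.
Then $a_\sigma\leq a_\tau$, so by (c) we have $x\in W_{S(\sigma,n)}$ for some $n$.
This set is $S(\sigma,n)$-free by the induction hypothesis, and hence $S$-free.
Suppose next that $\kappa(x)\succ\sigma$ for some $\sigma\in S$.
Then $\kappa$ omits $\sigma$ on the neighborhood $U_{\kappa(x)}\times Z$ of $x$, so the constant section $\{\sigma\}$ shows that this neighborhood is $S$-free.
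This proves the claim.

If $\Lambda$ is a witness for $W'$, the claim shows that $\Lambda\cup((W_S\setminus W')\times G_S)$ is a witness for $W_S$.
This completes the induction.
If no root bounded $\{r_0,r_1\}$, then $Y\times Z$ would be $\{r_0,r_1\}$-free.
Since $\kappa(x)\in\ell(x)$, this contradicts Lemma \ref{lem:KKM}.
\end{proof}

\begin{prop}\label{prop:res}
Let $t$ be resolvable.
\begin{enumerate}
\item If $t$ is hyperarithmetical and has finitely many constants, then it is equivalent to a hyperarithmetical linear term.
\item In general, $t\Rightarrow^\zeta t$ for all $\zeta$ in a Turing cone.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Say that $\tau$ bounds $S$ if there is a hyperarithmetical linear term $L\leq t_\tau$ with $t_\sigma\leq L$ for all $\sigma\in S$.
Such an $L$ contains only constants of $t$, and the conditions on it are $\Pi^1_1$ by Lemma \ref{lem:order}.
Conditions (a) and (b) are clear.

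For (c), take a $\Delta^1_1$ sequence of witnesses $L_n$ for the sets $S(\sigma,n)$.
Since $\leq$ is a well-quasi-order, for all but finitely many $n$ there is $m>n$ with $L_n\leq L_m$.
So $\Delta^1_1$-choice gives a $\Delta^1_1$ subsequence $L_{n_0}\leq L_{n_1}\leq\cdots$.
The term $L=a_\tau\mul\bigsqcup_jL_{n_j}$ is linear, and $L\leq a_\tau\mul t_\tau\equiv t_\tau$.
The join $\bigsqcup_jL_{n_j}$ lies above every $t_{\sigma m}$, and above $t_\rho$ for every $\rho\in S\setminus\{\sigma\}$.
As $a_\sigma\leq a_\tau$, we also have $t_\sigma\leq L$.
This proves (c).

By Lemma \ref{lem:bound} and $\Delta^1_1$-choice, there is a $\Delta^1_1$ sequence of roots $\rho_n$ and linear terms $L'_n$ with $t_{\rho_n}\sqcup t_{\langle n\rangle}\leq L'_n\leq t_{\rho_{n+1}}$.
Then $\bigsqcup_nL'_n$ is linear and equivalent to $t$.

(2) Now say that $\tau$ bounds $S$ if $t_\sigma\leq t_\tau$ for all $\sigma\in S$.
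Conditions (a)--(c) hold, again because $a_\tau\mul t_\tau\equiv t_\tau$.
So the terms $t_r$, for $r$ a root, form a directed family.
We show that for each root $r$ there is a root $\rho$ such that $t_r\Rightarrow^\zeta t_\rho$ on a cone.

Restrict the system of a resolution of $(r,r)$ to $Y\times\{z_0\}$, which we identify with $Y$.
By compactness, we may discard the sets above all but finitely many roots.
Let $t_\rho$ be an upper bound for the terms at the remaining roots, and shrink the system to be point-finite.
For $\sigma\succeq r$ put
\[K_\sigma=\{y\in U^\circ_\sigma:a_\sigma\leq a_\tau\text{ whenever }y\in V^\circ_\tau\}.\]
These sets cover $Y$.
Each is the intersection of $U^\circ_\sigma$ with a union of cells, and so is $F_\sigma$.
Shrink them to a partition into $F_\sigma$ sets, and work relative to any oracle that computes all these objects and $t$.

Let a $\Pi^1_1$ set $C$ be $t_r$-solvable on a $\Delta^1_1$ set $A\subseteq X$.
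Take a $\Delta^1_1$ system $(O_\sigma)_{\sigma\succeq r}$ as in Observation \ref{obs:system}, with $O_r=X$.
By Proposition \ref{prop:linear} for atoms, there is a $\Delta^1_1$ family of functions $g_\sigma\in\bS_{a_\sigma}(A\cap O^\circ_\sigma)$ contained in $C$.
Let $h\colon X\to Y$ be a continuous $\Delta^1_1$ map with $h^{-1}[U_\sigma]=O_\sigma$, and put $g=g_\sigma$ on $A\cap h^{-1}[K_\sigma]$.
By locality for $F_\sigma$ covers, the restriction of $g$ to $A\cap h^{-1}[V_\tau^\circ]$ is in $\bS_{a_\tau}$.
Hence $g\in\bS_{t_\rho}(A)$, as required.

Finally, choose roots $\rho_n$ such that $t_{\langle n\rangle}\leq t_{\rho_n}$, and $t_{\rho_n}\Rightarrow^\zeta t_{\rho_{n+1}}$ on a cone.
Then $t\equiv\bigsqcup_nt_{\rho_n}$, and Lemma \ref{lem:ladder} applies on a cone.
\end{proof}

\section{Effectivization on Polish spaces}

\subsection{Main results}

\begin{definition}
Let $X$ be a computable Polish space and $t$ a hyperarithmetical term.
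\begin{itemize}
\item $\Dom(X,t)$ says that every $\Pi^1_1$ set $C\subseteq X\times\om$ that contains a function in $\bS_t(X)$ contains a $\Delta^1_1$ function in $\bS_t(X)$.
\item $\Ext(X,t)$ says that every partial function with $\Sigma^1_1$ graph that has an extension in $\bS_t(X)$ has a $\Delta^1_1$ extension in $\bS_t(X)$.
\end{itemize}
\end{definition}

These are the statements of \cite[Theorems 5.3 and 5.2]{KS} with $X$ in place of $\Baire$.
There one is given a $\Pi^1_1$ quasi-order on a computable Polish space $Q$ and a $\Pi^1_1$-measurable partial function $f$ into $Q$ with $\Sigma^1_1$ domain, and one seeks $g$ with $f(x)\leq_Qg(x)$ on the domain of $f$.
If the constants of $t$ are listed as $q_n$, this is the problem for the set $C$ of pairs $(x,n)$ such that $x\notin{\rm dom}(f)$ or $f(x)\leq_Qq_n$.
Conversely, any $C$ is the strict part of a partial order on the disjoint union $Q$ of $X$ and $\om$, and $g\subseteq C$ says that $g$ dominates the inclusion $X\to Q$.
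Extension is the case in which the quasi-order is equality.

We use the following finite term:
\[t_*=2\mul\big(\phi_0\phi_0(1\mul0)\sqcup\phi_0\phi_0(0\mul1)\big).\]

\begin{theorem}[Spaces]\label{thm:spaces}
For a computable Polish space $X$, the following are equivalent.
\begin{enumerate}
\item The clopen $\Delta^1_1$ sets form a basis of $X$.
\item $\Dom(X,t)$ holds for every hyperarithmetical term $t$.
\item $\Ext(X,t)$ holds for every hyperarithmetical term $t$.
\item $\Dom(X,2\mul(0\sqcup1))$ holds.
\item $\Ext(X,0\sqcup1)$ and $\Ext(X,t_*)$ hold.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal bound]\label{thm:bound}
Let $X$ be a computable Polish space and $t$ a hyperarithmetical term.
If a $\Pi^1_1$ set contains a function in $\bS_t(X)$, then it contains one whose flowchart has a $\Delta^1_2$ code.
Conversely, for every $\Delta^1_2$ real $w$ there is a partial function on $[0,1]^2$ with $\Sigma^1_1$ graph that has an extension in $\bS_{t_*}([0,1]^2)$, and such that $w$ is hyperarithmetical in every code of every such extension.
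\end{theorem}

\begin{theorem}[Terms]\label{thm:terms}
For a hyperarithmetical term $t$ with finitely many constants, the following are equivalent.
\begin{enumerate}
\item $t$ is equivalent to a linear term.
\item $t$ has the selection property.
\item $\Dom^\zeta(X,t)$ holds for every oracle $\zeta$ and every $\zeta$-computable Polish space $X$.
\end{enumerate}
If $t$ is also normal and well-formed, these are equivalent to:
\begin{enumerate}
\item[(4)] $\Dom(X,t)$ holds for every computable Polish space $X$.
\end{enumerate}
For an arbitrary term, (2) holds if and only if (3) holds for all $\zeta$ in a Turing cone.
\end{theorem}

If the constants of $t$ are among $0$ and $1$, then $\Dom(X,t)$ and $\Ext(X,t)$ coincide, as one sees by passing from $C$ to $\{(x,i):i<2,\ (x,1-i)\notin C\}$.
Both then express Louveau's separation theorem for the class $\bS_t(X)$.

With more constants the two properties differ.
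Let $\Gamma$ be a nonempty finite simplicial complex whose vertices are natural numbers.
Let $t_\Gamma$ be the join of the terms $q_0\mul(q_1\mul\cdots\mul q_k)$ over all faces $\{q_0<\dots<q_k\}$ of $\Gamma$.

\begin{theorem}[Extension]\label{thm:complex}
$\Ext(X,t_\Gamma)$ holds for every computable Polish space $X$ if and only if $|\Gamma|$ is contractible.
Consequently, it is undecidable whether a given finite term satisfies the extension theorem on all computable Polish spaces.
\end{theorem}

For example, $(0\mul1)\sqcup(1\mul2)$ satisfies the extension theorem on all spaces.
It does not satisfy the domination theorem on all spaces, since it lacks the selection property on $[0,1]$ when only the values $0$ and $2$ are allowed.

\subsection{Auxiliary tools}
The first tool is a set along which a Borel function can cut the space, but which a $\Delta^1_1$ function cannot use.
Let $d$ be the metric of a computable Polish space $X$, and $(x_j)$ its dense sequence.

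\begin{lemma}\label{lem:P}
There is a $\Pi^1_1$ set $P\subseteq X$ with the following properties.
\begin{enumerate}
\item $P$ includes all spheres $\{x:d(x,x_j)=\lambda\}$, for a dense set of radii $\lambda$.
\item If $C\subseteq X\times\om$ and $g\colon X\to\om$ are $\Delta^1_1$ and $g\subseteq C\cup(P\times\om)$, then $g\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_0\in\R$ have Kleene's $\mathcal O$ as its binary expansion, so that $\{\lambda_0\}$ is $\Pi^1_1$.
Let $P$ be the set of $x$ such that $d(x,x_j)-\lambda_0$ is rational for some $j$.
Every name of a point of $P$ computes $\mathcal O$.
By Gandy's basis theorem, $P$ has no nonempty $\Sigma^1_1$ subset.
For (2), apply this to $\{x:g(x)\notin C_x\}$.
\end{proof}

\begin{lemma}\label{lem:Z}
To each computable tree $T$ on the positive integers one can uniformly assign a closed set $Z_T\subseteq\R^2$, which is a computable Polish space and contains $z_0=(0,0)$ and $z_1=(1,0)$, such that $Z_T$ is connected between $z_0$ and $z_1$ if and only if $T$ is well-founded.
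\end{lemma}

\begin{proof}
For $\nu\in\om^{<\om}$ define open intervals $I_\nu=(l_\nu,l'_\nu)$, starting from $(0,1)$, by
\[l_{\nu n}=l'_\nu-2^{-n}(l'_\nu-l_\nu),\qquad l'_{\nu n}=l_{\nu(n+1)}.\]
Put
\[Z_T=\big([0,1]\times[0,\infty)\big)\setminus\bigcup_{\nu\in T}I_\nu\times[0,|\nu|+1).\]
Its rational points are dense in it and form a decidable set.
Each vertical section is empty or a ray, and the points $(l_\nu,|\nu|)$ and $(l'_\nu,|\nu|)$ always belong to $Z_T$.

If $T$ has a path, then the intervals along it have a common point, because the entries are positive.
The vertical line through this point misses $Z_T$ and separates $z_0$ from $z_1$.
Suppose that $T$ is well-founded, and fix a clopen subset of $Z_T$.
We show by induction that $(l_\nu,|\nu|)$ and $(l'_\nu,|\nu|)$ are on the same side of it.
If $\nu\notin T$, then the segment between them lies in $Z_T$.
If $\nu\in T$, then by the induction hypothesis all the points $(l_{\nu n},|\nu|+1)$ are on the same side.
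The first of them lies above $l_\nu$, and they converge to $(l'_\nu,|\nu|+1)$.
\end{proof}

The last tool diagonalizes against $t_*$.
A function $g$ is in $\bS_{t_*}(X)$ if and only if there are open sets $U^0,U^1$ and $\bS^0_3$ sets $R^0,R^1$ such that
\[g=2\text{ off }U^0\cup U^1,\qquad g=i\text{ on }U^i\cap R^i,\qquad g=1-i\text{ on }U^i\setminus R^i.\]
We say that these sets {\em present} $g$.
Using universal sets, let each $c\in2^\om$ code a sequence $(U^i_n(c),R^i_n(c))_{n\in\om,\,i<2}$ of sets of these classes.

Suppose that we are given computable sequences of functions $h_n\colon X\to\R$ and of rationals $\lambda_n^0<\lambda_n^1$.
Put $A^0_n=\{h_n\leq\lambda_n^0\}$ and $A^1_n=\{h_n\geq\lambda^1_n\}$.
A pair $(U^0,U^1)$ {\em splits $E$ for $n$} if each point of $E$ lies in exactly one of $U^0,U^1$, and $E\cap A_n^i\subseteq U^i$ for $i<2$.
A {\em parameter map} is a $\Delta^1_1$ function $\pi\colon N\to2^\om$ such that $N\subseteq X$ is both $\Delta^1_1$ and $\bD^0_3$, and $N$ is a countable union of relatively closed sets on each of which $\pi$ is continuous.

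\begin{lemma}\label{lem:diag}
For each parameter map $\pi\colon N\to2^\om$ there is a $\Delta^1_1$ sequence of partial functions $f_n$ on $X$ such that:
\begin{enumerate}
\item If $\lambda^0_n<\lambda<\lambda_n^1$, then the restriction of $f_n$ to $\{h_n\neq\lambda\}$ has an extension in $\bS_{t_*}(X)$.
\item If the sets $U_n^i(c),R_n^i(c)$ present an extension of $f_n$, then $(U^0_n(c),U^1_n(c))$ covers $X\setminus N$ and splits $\pi^{-1}\{c\}$ for $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $n$.
Put
\[\hat U^i=\{x\in N:x\in U^i(\pi(x))\},\qquad\hat R^i=\{x\in N:x\in R^i(\pi(x))\}.\]
These sets are $\bD^0_3$ and $\bS^0_3$, respectively.
Let $g^i$ be $i$ on $\hat U^{1-i}\cap\hat R^{1-i}$, be $1-i$ on $\hat U^{1-i}\setminus\hat R^{1-i}$, and be $0$ elsewhere.
Then $\{g^i=i\}$ is $\bS^0_3$.
Let $f$ equal $g^i$ on $A^i$, equal the common value wherever $g^0=g^1$, and be undefined at all other points.

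For (1), use $g^0$ where $h<\lambda$, the value $2$ where $h=\lambda$, and $g^1$ where $h>\lambda$.

For (2), let $g$ be the extension.
Off $\hat U^0\cup\hat U^1$ we have $f=0$, and so $g\neq2$.
Hence $U^0(c)\cup U^1(c)$ covers $X\setminus N$ and $\pi^{-1}\{c\}$.
If $\pi(x)=c$ and $x\in U^{1-i}(c)$, then $g^i(x)=1-g(x)$.
So $f(x)$ cannot be defined and equal to $g^i(x)$.
This excludes both $x\in A^i$ and $x\in U^i(c)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Fact \ref{fact:KS} and Lemma \ref{lem:reduce} show that (1) implies (2).
Clearly (2) implies (3) and (4), and (3) implies (5).
For the remaining implications, let $(h_n,\lambda_n^0,\lambda^1_n)$ list all triples that consist of a function $d(\cdot,x_j)$ and two positive rationals in increasing order.
Let $P$ be as in Lemma \ref{lem:P}.

Assume (4), and fix $n$.
Let $C_x=\{i\}$ for $x\in A_n^i$, and $C_x=\{0,1\}$ elsewhere.
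Take $\lambda\in(\lambda_n^0,\lambda_n^1)$ with $\{h_n=\lambda\}\subseteq P$.
Then $C\cup(P\times\om)$ contains the function that is $0$, $2$ or $1$ according as $h_n$ is less than, equal to, or greater than $\lambda$.
By (4) and Lemma \ref{lem:P}, $C$ contains a $\Delta^1_1$ function $g\in\bS_{2\mul(0\sqcup1)}(X)$.
Since $g$ omits $2$, the set $\{g=0\}$ is clopen.
It includes $A^0_n$ and misses $A_n^1$.
This proves (1).

Now assume (5).
We prove (1) in four steps.

\step{1}
{\em For each parameter map $\pi\colon N\to2^\om$ there is $c\in\Delta^1_1$ such that, for all $n$, the pair $(U_n^0(c),U_n^1(c))$ covers $X\setminus N$ and splits $\pi^{-1}\{c\}$ for $n$.}

Let $f_n$ be given by Lemma \ref{lem:diag}.
Its restriction to $X\setminus P$ has $\Sigma^1_1$ graph and has an extension in $\bS_{t_*}(X)$.
So it has a $\Delta^1_1$ extension in this class, which extends all of $f_n$ by Lemma \ref{lem:P}.
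By $\Delta^1_1$-choice, a single $c\in\Delta^1_1$ codes presentations of such extensions for all $n$.
Now apply Lemma \ref{lem:diag}\,(2).

\step{2}
{\em There are a $\Delta^1_1$ sequence of pairwise disjoint closed sets $E_n$ and a $\Delta^1_1$ map $\psi\colon\bigcup_nE_n\to2^\om$, continuous on each $E_n$, such that $X\setminus\psi^{-1}\{b\}$ is zero-dimensional for every $b\in2^\om$.}

We construct $E_n$ by recursion, together with $c_n\in\Delta^1_1$ such that $(U^0_k(c_n),U^1_k(c_n))$ splits $E_n$ for $k$, for all $k$.
At stage $n$, the two closed $\Delta^1_1$ sets
\[B^i=A_n^i\cup\bigcup_{m<n}\big(E_m\setminus U_n^{1-i}(c_m)\big)\qquad(i<2)\]
are disjoint and cover $\bigcup_{m<n}E_m$.
Take a continuous $\Delta^1_1$ function $e_n\colon X\to[0,1]$ that equals $i$ on $B^i$.
Fix a computable embedding $\iota\colon2^\om\times2^\om\to(0,1)$, and put $\pi(x)=c$ if $e_n(x)=\iota(c,b)$ for some $b$.
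This is a continuous parameter map with closed domain.
Let $c_n$ be given for it by Step 1, and let $E_n=\pi^{-1}\{c_n\}$.
Define $\psi$ on $E_n$ by $e_n(x)=\iota(c_n,\psi(x))$.
The set $E_n$ misses $B^0\cup B^1$, and hence misses the earlier sets.
By $\Delta^1_1$-choice, the whole construction can be taken to be $\Delta^1_1$.

The fiber $\psi^{-1}\{b\}$ includes $\{e_n=\iota(c_n,b)\}$ for each $n$.
So the sets $\{e_n<\iota(c_n,b)\}$ induce a clopen basis on its complement.

\step{3}
{\em An open set $O$ is zero-dimensional if and only if each of its points has arbitrarily small $\Delta^1_1$ neighborhoods that are clopen in $X$.}

Suppose that $O$ is zero-dimensional and $\{h_n\leq\lambda_n^1\}\subseteq O$.
Some relatively clopen subset of $O$ includes $A^0_n$ and misses $A^1_n$.
It is clopen in $X$, since it is contained in the closed set $\{h_n\leq\lambda^1_n\}$.
By $\Ext(X,0\sqcup1)$, some clopen $\Delta^1_1$ set also includes $A^0_n$ and misses $A^1_n$.
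The converse is trivial.

Let $K$ be the closed set of points that have no zero-dimensional open neighborhood.
By Step 3, $K$ is $\Sigma^1_1$.

\step{4}
{\em The space $X$ is zero-dimensional.}

Write $\psi=(\psi_0,\psi_1)$ by means of $2^\om\simeq2^\om\times2^\om$, and view $\Baire$ as a $\Pi^0_2$ subset of $2^\om$.
For a computable tree $T$, let $N_T$ be the set of $x\in\bigcup_nE_n$ such that $\psi_1(x)$ is a path through $T$.
This set is a countable union of $G_\delta$ sets, and its complement is the union of a $G_\delta$ set and an $F_\sigma$ set.
So the restriction $\pi$ of $\psi_0$ to $N_T$ is a parameter map.

Let $T$ be ill-founded, take $c$ for $\pi$ as in Step 1, and write $U^i_n$ for $U_n^i(c)$.
The open set
\[W_n=(U_n^0\cap U_n^1)\cup(U_n^1\cap\{h_n<\lambda^0_n\})\cup(U^0_n\cap\{h_n>\lambda_n^1\})\]
misses $\pi^{-1}\{c\}$, which includes a fiber of $\psi$.
By Step 2, $W_n$ is zero-dimensional, so it misses $K$.
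Thus every ill-founded computable tree $T$ has the following $\Pi^1_1$ property: there is a $\Delta^1_1$ sequence of open sets $U^i_n$ such that, for all $n$, we have $X\setminus N_T\subseteq U^0_n\cup U_n^1$ and $W_n\cap K=\emptyset$.

By overspill, some well-founded $T$ has this property.
Then $N_T$ is empty, so the sets $K\cap U_n^0$ form a clopen basis of $K$.
The open set $X\setminus K$ is a countable union of closed zero-dimensional sets.
By the sum theorem, $X$ is zero-dimensional.
Step 3 now gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The codes of the total single-valued flowcharts whose function is contained in a given $\Pi^1_1$ set form a $\Pi^1_1$ set.
If this set is nonempty, it has a $\Delta^1_2$ member by the Novikov--Kondo--Addison theorem.

For the converse, let $X=[0,1]^2$, let $h_n$ be the first coordinate $h$, and let $\lambda^0_n=1/3$ and $\lambda^1_n=2/3$.
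Let $N$ be the product of $[0,1]$ with the Cantor set, and let $\pi$ read off the second coordinate.
Let $f=f_0$ be given by Lemma \ref{lem:diag}.
Each fiber of $\pi$ is a segment that meets $A^0_0$ and $A^1_0$, so it cannot be split.
Hence $f$ has no extension in $\bS_{t_*}(X)$.

Every $\Delta^1_2$ real $w$ is computable from a $\Pi^1_1$ singleton, which we may take to be a real number $\lambda\in(1/3,2/3)$.
The restriction of $f$ to $\{h\neq\lambda\}$ has $\Sigma^1_1$ graph and has an extension in $\bS_{t_*}(X)$.
If $g$ is any such extension and $c$ is a code of it, then
\[\{h(x):x\in{\rm dom}(f),\ g(x)\neq f(x)\}=\{\lambda\}\]
is $\Sigma^1_1(c)$.
So $\lambda$, and with it $w$, is hyperarithmetical in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terms}]
We show that $t$ is resolvable under each of the following hypotheses:
\begin{enumerate}
\item[(i)] $t$ has the selection property;
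\item[(ii)] condition (3) holds on a cone;
\item[(iii)] $t$ is hyperarithmetical, normal and well-formed, and (4) holds.
\end{enumerate}
This suffices.
Indeed, $t\Rightarrow^\zeta t$ implies $\Dom^\zeta(X,t)$ for all $X$, so the last assertion follows from Proposition \ref{prop:res}\,(2).
Moreover, (1) implies (2) by Proposition \ref{prop:linear}.
Finally, a resolvable hyperarithmetical term with finitely many constants satisfies (1)--(4), by Propositions \ref{prop:res}\,(1) and \ref{prop:linear}.

Fix roots $r_0,r_1$, and use the notation of Section \ref{sec:res}.

\step{1}
For $\sigma\in G$ and $\tau\in F$, choose $v_{\sigma\tau}\in\bS_{a_\sigma}(\Baire)$ such that $v_{\sigma\tau}\notin\bS_{a_\tau}(\Baire)$ if $a_\sigma\not\leq a_\tau$.
In cases (i) and (ii) we work from now on relative to an oracle, which in case (ii) lies in the cone, that computes codes of $t$ and of this family.

In case (iii) no oracle is needed.
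After nested joins are merged, every join in $a_\sigma$ is the right argument of some $\mul$.
In the universal flowchart on $a_\sigma$, intersect the set at each $\mul$ with the union of the sets at the join to its right.
The flowchart becomes total everywhere, and its values do not change at the points where it was total.
Lemma \ref{lem:reduce} now gives a $\Delta^1_1$ function in $\bS_{a_\sigma}(\Baire\times\Baire)$ that has every member of $\bS_{a_\sigma}(\Baire)$ as a section.
It serves as $v_{\sigma\tau}$ for all $\tau$, and $\Delta^1_1$-choice makes the family $\Delta^1_1$.

\step{2}
We define a $\Delta^1_1$ set $C$ over $X=Y\times\R^2\times\Baire$.
Write $p(x)$ for the last coordinate of $x\in X$, and fix a computable open surjection $\delta\colon\Baire\to X$.
Let each $p\in\Baire$ code a system $(V^p_\tau)_{\tau\in F}$ in $X$, a set $J^p\subseteq G\times F$, and strategies $\theta^p_{\sigma\tau}$ for Player I in games on $\om$.
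We view the strategies as continuous maps $\Baire\to\Baire$.
We arrange that all such data have a code, that $J^p$ and $\theta^p_{\sigma\tau}(\eta)$ depend continuously on $p$ and $\eta$, and that the relation $x\in V^p_\tau$ is open.
Shrink the system formed by the sets $\{x:x\in V_\tau^{p(x)}\}$ to a point-finite $\Delta^1_1$ system $(V_\tau)$.

For $\sigma\in G$, define $w'_\sigma\colon\Baire\to\om$ as follows.
Given $\eta$, put $x=\delta(\eta)$ and $p=p(x)$.
Let $\tau$ be the first node, in a fixed enumeration of $F$, such that $x\in V_\tau^\circ$ and $(\sigma,\tau)\in J^p$.
Put
\[w'_\sigma(\eta)=v_{\sigma\tau}\big(\theta^p_{\sigma\tau}(\eta)\big).\]
If there is no such $\tau$, use a fixed constant that occurs in $a_\sigma$.
On each cell of $(V_\tau)$, the choice of $\tau$ depends on finitely many bits of $p$.
So the cases of this definition are $F_\sigma$ sets, and $w'_\sigma\in\bS_{a_\sigma}(\Baire)$ by locality.
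By Lemma \ref{lem:Vaught} and Proposition \ref{prop:linear}, the sets $(w'_\sigma)^*$ contain a $\Delta^1_1$ family of functions $w_\sigma\in\bS_{a_\sigma}(X)$.
In particular, $w_\sigma(x)$ is a value of $w'_\sigma$ on $\delta^{-1}\{x\}$.
With $z_0,z_1$ as in Lemma \ref{lem:Z}, put
\[C_x=\{w_\sigma(x):\sigma\in\ell(y,z)\}\qquad\text{for }x=(y,z,p).\]

\step{3}
Put $X_T=Y\times Z_T\times\Baire$.
We find a well-founded tree $T$ such that $C$ contains a function $g\in\bS_t(X_T)$.

The set $C$ is $t_{r_i}$-solvable on the open set where $z\neq z_{1-i}$, so it is $t$-solvable on $X$.
In case (i), any well-founded $T$ therefore works.

In the other cases, first let $T$ be computable and ill-founded.
Then $X_T$ is the union of disjoint clopen sets $O_{r_0},O_{r_1}$ such that $z\neq z_{1-i}$ on $O_{r_i}$.
Let $P\subseteq X_T$ be as in Lemma \ref{lem:P}, and regard each $U_\sigma$ as a subset of $X_T$.
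Given $O_\sigma$, write each $O_\sigma\cap U_{\sigma n}$ as a countable union of balls whose boundaries lie in $P$.
List all these balls, and remove from each the closures of its predecessors.
This gives pairwise disjoint open sets $O_{\sigma n}\subseteq O_\sigma\cap U_{\sigma n}$ that cover $(O_\sigma\cap\bigcup_nU_{\sigma n})\setminus P$.

The strata $O_\sigma^\circ$ partition $X_T$, and $O^\circ_\sigma\setminus P\subseteq U^\circ_\sigma$.
So the function that equals $w_\sigma$ on $O^\circ_\sigma$ is in $\bS_t(X_T)$ and is contained in $C\cup(P\times\om)$.
By $\Dom(X_T,t)$ and Lemma \ref{lem:P}, the set $C$ contains a $\Delta^1_1$ function in $\bS_t(X_T)$.
This is a $\Pi^1_1$ property of $T$, so by overspill it holds for a well-founded tree.

\step{4}
Fix $T$ and $g$ from Step 3.
Take a system $(W_\tau)$ in $X$ that covers $X_T$ and is such that $g$ is in $\bS_{a_\tau}$ on $X_T\cap W_\tau^\circ$.
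Let $J=\{(\sigma,\tau):a_\sigma\not\leq a_\tau\}$.
For $(\sigma,\tau)\in J$, consider the game in which I plays $\eta'$, II plays $\eta$, and II wins if
\[\delta(\eta)\in X_T\cap W^\circ_\tau\quad\text{and}\quad g(\delta(\eta))=v_{\sigma\tau}(\eta').\]
A winning strategy for II would put $v_{\sigma\tau}$ in $\bS_{a_\tau}(\Baire)$.
So I has a winning strategy.
Let $p$ code $(W_\tau)$, $J$, and these strategies.

On the slice $Y\times Z_T\times\{p\}$, the system $(V_\tau)$ is a cover and satisfies $V_\tau^\circ\subseteq W_\tau^\circ$.
For $x=(y,z,p)$ in this slice, choose $\sigma=\kappa(y,z)\in\ell(y,z)$ with $g(x)=w_\sigma(x)$.
Suppose that $x\in V^\circ_\tau$ and $(\sigma,\tau)\in J$ for some $\tau$, and take the first such $\tau$.
Since $\theta^p_{\sigma\tau}$ is winning, $w'_\sigma$ omits $g(x)$ on $\delta^{-1}\{x\}$.
So $w_\sigma(x)\neq g(x)$, a contradiction.
Hence $a_\sigma\leq a_\tau$ whenever $x\in V_\tau^\circ$.
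As $Z_T$ is connected between $z_0$ and $z_1$, we have obtained a resolution of $(r_0,r_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
A function $g$ is in $\bS_{t_\Gamma}(X)$ if and only if all the sets $\{g\leq q\}$ are closed and each point has a neighborhood on which the values of $g$ lie in a single face.
Realize $|\Gamma|$ inside the simplex $B$ spanned by all its vertices.
For $b\in B$, let $m(b)$ be the least index of a largest barycentric coordinate of $b$.
Then $m\circ\theta\in\bS_{t_\Gamma}(X)$ for every continuous $\theta\colon X\to|\Gamma|$.

We use the following construction twice.
Let $(M_q)$ be closed sets, indexed by the vertices, such that $\{q:x\in M_q\}$ is always empty or a face.
Let $d_q\geq0$ be continuous and vanish exactly on $M_q$.
Let $\varepsilon$ be the minimum of $1$ and of the functions $\max_{q\in J}d_q$, where $J$ ranges over the nonempty sets of vertices that are not faces.
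Then $\varepsilon>0$.
Define $\theta\colon X\to B$ by normalizing the coordinates
\[\max\{0,\ \varepsilon+\min\nolimits_pd_p-d_q\}.\]
If $x\in\bigcup_qM_q$, then $\theta(x)\in|\Gamma|$, and its largest coordinates are exactly those $q$ with $x\in M_q$.

Suppose that $|\Gamma|$ is contractible.
Then there is a retraction $\rho\colon B\to|\Gamma|$.
By relative simplicial approximation \cite{Zee}, we may take it to be piecewise linear with rational vertices.
Let $f$ have $\Sigma^1_1$ graph and an extension in $\bS_{t_\Gamma}(X)$.
By Observation \ref{obs:system}, there is a $\Delta^1_1$ system covering $X$ such that $f$ equals the constant $a_\tau$ on ${\rm dom}(f)\cap V^\circ_\tau$.
Put
\[M_q=X\setminus\bigcup\{V_\tau:q\text{ does not occur in }t_\tau\}.\]
Since the roots cover $X$, the construction applies, and gives a $\Delta^1_1$ map $\theta$.
If $f(x)=q$, then every stratum that contains $x$ has the label $q$, so $x\in M_q$.
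Only labels $\geq q$ occur above such a stratum, so $x\notin M_p$ for $p<q$.
Hence $m\circ\rho\circ\theta$ is a $\Delta^1_1$ extension of $f$ in $\bS_{t_\Gamma}(X)$.

Suppose that $|\Gamma|$ is not contractible, and that the extension theorem holds for $t_\Gamma$ on all computable Polish spaces.
By Whitehead's theorem and simplicial approximation, there are $n\geq0$ and computable maps $\gamma_0,\gamma_1\colon S^n\to|\Gamma|$ that are not homotopic.
On $S^n\times Z_T$, define a partial function by $f(y,z_i)=m(\gamma_i(y))$ for $i<2$.
If $T$ is ill-founded, then $f$ has an extension in $\bS_{t_\Gamma}$ by Lemma \ref{lem:Z}, and hence a $\Delta^1_1$ one.
By overspill, $f$ has an extension $g\in\bS_{t_\Gamma}(S^n\times Z_T)$ for some well-founded $T$.

Apply the construction to the closures of the sets $\{g=q\}$.
The open sets
\[O_q=\{x:\theta(x)_q>0\}\setminus\{(y,z_i):i<2,\ \gamma_i(y)_q=0\}\]
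cover the space, because $O_q$ includes $\{g=q\}$.
A partition of unity subordinate to them gives a map $\theta'\colon S^n\times Z_T\to|\Gamma|$ such that $\theta'(y,z_i)$ lies in the smallest face that contains $\gamma_i(y)$.
So $\theta'(\cdot,z_i)$ is homotopic to $\gamma_i$.
By compactness of $S^n$, the homotopy class of $\theta'(\cdot,z)$ is locally constant in $z$.
This contradicts the fact that $Z_T$ is connected between $z_0$ and $z_1$.

The last assertion follows because contractibility of finite simplicial complexes is undecidable, by a theorem of Novikov; see \cite[Appendix A]{Tan}.
\end{proof}

The assumption of finitely many constants in Theorem \ref{thm:terms} was used only to find the increasing subsequence in Proposition \ref{prop:res}\,(1).
We do not know whether it can be removed.

\begin{question}
Is every term with the selection property equivalent to a linear term?
\end{question}

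\end{document}
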